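\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dt}{\Delta\!t}
\newcommand{\vpt}{\mathsf{VPT}_{\varepsilon}}
\DeclareMathOperator{\gap}{gap}

\title{Prediction of Low-Dimensional Chaotic Systems\\ Beyond Machine Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaotic systems such as the Lorenz-63 model can be learned from noise-free data so accurately that the forecast matches an ODE solver started from the same rounded state, as Sch\"otz and Boers demonstrated numerically. For data stored at precision $\delta$, this amounts to about $\log(1/\delta)$ Lyapunov times. This study proves that longer forecasts are possible and determines their limit. From $n$ equally spaced observations of an unknown analytic system, with a typical step size, a valid prediction time of $(1-o(1))\log(n/\delta)$ Lyapunov times is attained. Each doubling of $n$ is thus worth one additional bit of precision. For $n$ up to any fixed power of $1/\delta$, a system-agnostic method based on linear programming and polynomial regression achieves this in polynomial time, without mixing or uniform hyperbolicity assumptions. For SRB measures and small error thresholds, no method does better to leading order, even with access to the governing equations. For the Lorenz-63 attractor stored in 32-bit or 64-bit format, the optimal valid prediction time is $(1+o(1))\log n$, and is therefore unbounded at fixed precision. All results are asymptotic.
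\end{abstract}

\section{Introduction}

Forecasts of chaotic systems lose accuracy at an exponential rate, whether they come from known equations or from a model learned from data. Their quality is commonly summarized by the valid prediction time (VPT), the time until the error first exceeds a given threshold. The standard benchmark is the Lorenz-63 (L63) system \cite{Lor63}, observed without noise.

Sch\"otz and Boers \cite{SB25} survey the results on this benchmark up to 2025, the best of which reach 13 Lyapunov times. Their method \textit{PolyProp}, a least squares fit of a high-degree polynomial to the propagator, reaches 36 Lyapunov times from 64-bit data and 105 from 512-bit data. Later studies of other architectures report about 15 Lyapunov times \cite{OTB26}, or about 14 with further gains from tuning \cite{CMG26}. The value 36 is also what a nearly exact ODE solver achieves from a rounded initial condition. PolyProp is accordingly described in \cite{SB25} as optimal among methods that do not denoise the initial condition. This leaves open how far an arbitrary method can go.

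This study introduces \textit{DeqProp}, short for \textit{Dequantized Propagator}, and proves that it forecasts beyond the precision of its data. A rounded value specifies an interval that is certain to contain the true value. In a densely sampled trajectory, some true values lie very close to the ends of their intervals, and these observations determine the trajectory to many more digits than were stored. From $n$ observations of precision $\delta$, DeqProp recovers both the state and the dynamics to an accuracy of about $\delta/n$. Its VPT is $\log(n/\delta)$ to leading order. For $n=\delta^{-a}$, this exceeds the VPT of an exact solver started from a rounded state by the factor $1+a$, for any $a>0$.

Two further results complete the picture, see Table~\ref{tbl:vpt}. A slower method attains the same VPT even if $\delta$ is held fixed, and a matching upper bound holds for all methods. Hence, arbitrarily long forecasts do not require increasingly precise measurements. For L63, sufficiently many single-precision numbers are enough.

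\begin{table}[ht]
\centering
\begin{tabular}{lllr}
\toprule
\textbf{Reference} & \textbf{Method} & \textbf{Data} & \textbf{VPT}\\
\midrule
\cite{SB25} & Taylor ODE solver & one state, 64 bit & 36\\
\cite{SB25} & PolyProp & $n\approx16{,}000$, 64 bit & 36\\
\cite{SB25} & PolyProp & $n\approx33{,}000$, 512 bit & 105\\
\midrule
Theorem~\ref{thm:upper} & any, equations known & one state & $\le\log(1/\delta)$\\
Theorem~\ref{thm:main} & DeqProp & $n\le\delta^{-A}$, any fixed $A$ & $\ge\log(n/\delta)$\\
Theorem~\ref{thm:fixed} & search over models & $\delta$ may be fixed & $\ge\log(n/\delta)$\\
Theorem~\ref{thm:upper} & any, equations known & $n$ states & $\le\log(n/\delta)$\\
\bottomrule
\end{tabular}
\caption{\textbf{Valid prediction times from rounded, noise-free data, in Lyapunov times.} The upper rows are simulation results for L63 from the literature. The lower rows are proved here. They hold up to a factor $1+o(1)$, under the assumptions of the respective theorem.}
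\label{tbl:vpt}
\end{table}

\section{Method and Setup}

This section first fixes the observation model, the error metric, and the class of systems. It then specifies DeqProp and its computational cost.

\subsection{Problem Setup and Evaluation Metric}

Consider the ODE $\dot u=f(u)$ on an open set $U\subset\R^d$, with flow $\Phi_t$. The state $u(0)$ is drawn from an invariant probability measure $\mu$ with compact support $S\subset U$. Neither $f$ nor $\mu$ is known. The Euclidean norm is denoted by $|\cdot|$.

A \textit{rounding rule of precision} $\delta\le1$ is a known finite partition of a bounded interval, containing all coordinates of points of $S$, into intervals of length at most $\delta$. These are called \textit{cells}. An observation at time $t$ reveals the cell of each coordinate of $u(t)$. Fixed-point and floating-point formats are both covered. Rounding is deterministic, and no statistical model of the rounding errors is used. With $n$ the number of observations, set
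\begin{equation}
b:=\log(n/\delta),\qquad T:=b^{2d+5},\qquad R_0:=\frac{n}{2T}.
\end{equation}
The observation times are equally spaced,
\begin{equation}\label{eq:grid}
t_j:=(j-n-\theta)\dt,\qquad j=1,\dots,n.
\end{equation}
The sampling rate $R=1/\dt$ is drawn uniformly from $[R_0,2R_0]$ and $\theta$ uniformly from $(0,1)$, independently of each other and of $u$. Both are known to the forecaster, and the record covers $[-T,0]$. Since $\mu$ is invariant, $\theta$ merely moves the origin of time by less than one step. The random rate means that the results concern typical step sizes within a factor of two.

For a forecast $\hat u\colon(0,\infty)\to\R^d$, the VPT in Lyapunov times is
\begin{equation}
\vpt:=\lambda\,\sup\bigl\{t\ge0:\ |\hat u(s)-u(s)|\le\varepsilon\sigma\ \text{for all } s\in(0,t]\bigr\},
\end{equation}
where $\lambda$ is the largest Lyapunov exponent of $\mu$ and $\sigma^2:=\E|u(0)-\E u(0)|^2$. This is the metric of \cite{SB25} in its default, sequential test mode, evaluated in continuous time.

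All limits are taken along sequences $(n,\delta)$ with $b\to\infty$, for a fixed system. \textit{With high probability} means with probability tending to one.

\subsection{Class of Chaotic Systems}

Throughout, $f$ is real analytic, $\mu$ is ergodic, $\lambda>0$, and no coordinate is constant on $S$. The last condition is harmless, as a constant coordinate can be removed from the system. L63, Lorenz-96, and Thomas' Cyclically Symmetric Attractor, the main benchmarks of \cite{SB25}, all have analytic vector fields.

Only the upper bound additionally requires $\mu$ to be a Sinai--Ruelle--Bowen (SRB) measure, i.e., to have absolutely continuous conditional measures on unstable manifolds.

\subsection{DeqProp}

The parameters of the method depend only on $b$ and $d$:
\begin{equation}
\begin{gathered}
p:=\lceil b^2\rceil,\qquad \tau:=\lceil\sqrt{\log b}\,\rceil,\qquad \rho:=\exp(-b^{3/2}),\qquad \gamma:=\exp(-b^2),\\
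H:=\lceil b\rceil,\qquad m:=H\lceil b^{2d+3}\rceil,\qquad K:=b\sqrt m.
\end{gathered}
\end{equation}
Time is divided into windows $W_k:=[(k-1)\tau,k\tau]$, and each window into $4p^2$ equal subintervals. If $n\ge b^{2d+10}$ and $b$ is large, then $W_{-m},\dots,W_0$ lie in $[-T,0]$ and each of their subintervals is longer than $1/R_0\ge\dt$.

\paragraph{Dequantization.}
Fix a window and a coordinate. For each observation time $t$ in the window, let $[c_t^-,c_t^+]$ be the observed cell, widened by $\rho$ at both ends. A polynomial $q$ of degree at most $p$ is \textit{consistent} if $q(t)\in[c_t^-,c_t^+]$ for all such $t$. Finding one is a linear program. Define
\begin{equation}
\gap(q):=\max_I\ \max\Bigl\{\min_{t\in I}\bigl(c_t^+-q(t)\bigr),\ \min_{t\in I}\bigl(q(t)-c_t^-\bigr)\Bigr\},
\end{equation}
where $I$ runs over the subintervals and $t$ over observation times. On $W_k$, consistent polynomials $q_1,\dots,q_d$ for the $d$ coordinates are selected by a fixed measurable rule, with time measured relative to the window. Set
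\begin{equation}
\bar u_k:=(q_1,\dots,q_d),\qquad \bar z_k:=\bar u_k(k\tau),\qquad e_k:=\sqrt d\,\bigl(2\max_i\gap(q_i)+\rho\bigr).
\end{equation}
The number $e_k$ is a guaranteed bound on the error of $\bar u_k$, by Lemma~\ref{lem:deq}.

\paragraph{Regression.}
Let $\xi(x)\in\R^D$ be the vector of all monomials of degree at most $p$, so that $D=\binom{d+p}{d}$. With weights $w_k:=1/(e_k+e_{k+1})$, the propagators $\Phi_s$, $s\in[0,\tau]$, are estimated by ridge regression:
\begin{equation}
G:=\gamma^2I_D+\sum_{k=-m}^{-1}w_k^2\,\xi(\bar z_k)\xi(\bar z_k)^\top,\qquad
\hat\Phi_s(x):=\sum_{k=-m}^{-1}w_k^2\,\bar u_{k+1}(k\tau+s)\,\xi(\bar z_k)^\top G^{-1}\xi(x).
\end{equation}
The uncertainty of the fit at a state $x$ is measured by
\begin{equation}
\nu(x):=K\sqrt{\xi(x)^\top G^{-1}\xi(x)}.
\end{equation}

\paragraph{Forecast.}
Start from $\hat z_0:=\bar z_0$. For $j=0,\dots,H-1$, let $\tilde z_j$ minimize
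\begin{equation}\label{eq:correct}
x\mapsto|x-\hat z_j|+\nu(x)
\end{equation}
over $\R^d$ up to an additive error $\rho$. This moves the current state to a nearby point at which the fit is reliable. Then set
\begin{equation}
\hat u(j\tau+s):=\hat\Phi_s(\tilde z_j)\quad\text{for } s\in(0,\tau],\qquad \hat z_{j+1}:=\hat\Phi_\tau(\tilde z_j).
\end{equation}
The iteration stops early if $|\hat z_j|>b$. After its end, the forecast is set to zero.

\subsection{Numerical Precision and Implementation}\label{ssec:cost}

For fixed $d$, DeqProp runs in time polynomial in $n$ and $b$. Each linear program has $p+1$ variables and at most $2n$ constraints, and $G$ has $O(b^{2d})$ rows. Whether the function \eqref{eq:correct} falls below a given value on a given box is an existential question about a bounded number of polynomials of degree at most $2p$ in $d+2$ variables. It is decidable in polynomial time \cite{Ren92}, so bisection on the value and then on the box finds $\tilde z_j$. All numbers and Lipschitz constants involved are at most $\exp(b^{O(1)})$. Arithmetic with $b^{O(1)}$ bits therefore keeps the computational errors far below $\rho$. As in \cite{SB25}, the method calculates at a higher precision than that of the data.

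\section{Forecasting Results}

This section states the guarantees for DeqProp and for fixed precision, followed by the upper bound and the application to L63. The proofs are given in the Supplementary Information.

\subsection{Default Setup}

\begin{theorem}\label{thm:main}
Let $A,\varepsilon,\alpha>0$, and assume $b^{2d+10}\le n\le\delta^{-A}$. With high probability, DeqProp achieves
\[
\vpt\ge(1-\alpha)\log(n/\delta).
\]
\end{theorem}

At the lower end of the range, $n$ is a power of $\log(1/\delta)$, and the theorem gives the machine-precision horizon observed in \cite{SB25}. For $n=\delta^{-a}$, it gives $1+a$ times that horizon.

\subsection{Fixed Numerical Precision}

Theorem~\ref{thm:main} requires $\delta\to0$. A fixed precision suffices as long as the observations resolve the motion of the system. The \textit{oscillation} of a function on an interval is its maximum minus its minimum. Call $\delta_0>0$ \textit{resolving} if the following holds for some $L>0$:
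\begin{enumerate}
\item[(a)] The closed $2\delta_0$-neighborhood $S'$ of $S$ in the maximum norm lies in $U$, and the absolute row sums of $Df$ are at most $L$ on $S'$.
\item[(b)] With positive probability, all coordinates of $u$ have oscillation larger than $4\delta_0$ on $[0,1/(2L)]$.
\end{enumerate}
Every sufficiently small $\delta_0$ is resolving, by Lemma~\ref{lem:act}.

\begin{theorem}\label{thm:fixed}
There is a randomized forecasting method, the same for all systems, with the following property. If $\delta_0$ is resolving, $\sqrt d\,\delta_0<\varepsilon\sigma$, $\delta\le\delta_0$, and $n\ge b^{2d+10}$, then
\[
\E\,\vpt\ge(1-o(1))\log(n/\delta).
\]
If the assumptions of Theorem~\ref{thm:upper} also hold, then $\vpt/\log(n/\delta)\to1$ in probability.
\end{theorem}

The method searches over $\exp(b^{O(1)})$ polynomial vector fields and initial conditions. It is specified in Supplementary Section~\ref{app:fixed}.

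\subsection{Upper Limit for All Methods}

\begin{theorem}\label{thm:upper}
Let $\mu$ be an SRB measure. There is an $\varepsilon_0>0$ such that the following holds for all $\varepsilon\in(0,\varepsilon_0)$ and $\alpha>0$. Suppose that the rounding rule has $O(1/\delta)$ cells and that the $n$ observations are made at arbitrary times $t_j\le0$, chosen independently of $u$. Then every forecasting method, even one that knows $f$ and $\mu$, satisfies
\[
\vpt\le(1+\alpha)\log(n/\delta)
\]
with high probability.
\end{theorem}

The leading term in Theorems~\ref{thm:main} and~\ref{thm:fixed} is therefore exact. It cannot be improved by knowing the equations or by choosing other observation times in advance. The case $n=1$ bounds the VPT of any solver that is started from a rounded state.

The same proof separates rounding from noise. If rounding is replaced by independent Gaussian errors of standard deviation $\delta$, the upper bound drops to $(1+\alpha)\log(\sqrt n/\delta)$. The two kinds of error have the same effect on PolyProp \cite{SB25}, but not on an optimal method.

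\subsection{Lorenz-63 System}

The L63 system is given by
\begin{equation}
\dot x=10(y-x),\qquad \dot y=x(28-z)-y,\qquad \dot z=xy-\tfrac83z.
\end{equation}
All assumptions can be verified for it, starting from Tucker's theorem \cite{Tuc02}.

\begin{corollary}\label{cor:l63}
For the SRB measure of L63, Theorems~\ref{thm:main}--\ref{thm:upper} apply with $\delta_0=2^{-10}$ and $\varepsilon_0=1$. In particular, let the data be stored in IEEE double precision ($\delta=2^{-46}$) or single precision ($\delta=2^{-17}$), and let $\sqrt3\,\delta/\sigma<\varepsilon<1$. As $n\to\infty$, the method of Theorem~\ref{thm:fixed} achieves
\[
\vpt/\log n\to1\quad\text{in probability},
\]
and no method achieves a larger limit.
\end{corollary}

With $\sigma\approx14.8$, this includes the threshold $\varepsilon=0.5$ used in \cite{SB25}. For large enough $n$, the VPT from 64-bit data thus exceeds both 36 and 105 Lyapunov times.

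\section{Enabling Factors, Comparisons, and Limitations}

This section explains where earlier approaches stop, which ingredients remove the obstacle, and what the theorems do not show.

\subsection{Limitations of Existing Methods}

PolyProp \cite{SB25} starts from the last rounded observation. Once the propagator is accurate enough, more data leaves this initial error unchanged. The authors point to denoising of the initial condition as the next step for noisy data. The results above carry out that step for rounding errors.

Reconstruction of a signal so that it is consistent with all quantized samples is an established idea in signal processing. Thao and Vetterli \cite{TV94} and Cvetkovi\'c and Vetterli \cite{CV01} obtain errors inversely proportional to the sampling rate for band-limited signals with sufficiently many threshold crossings. Powell and Whitehouse \cite{PW16} analyze the approach under independent uniform errors. The dequantization step is based on this idea. Those results concern known linear signal spaces and do not involve learning or forecasting dynamics.

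In dynamical systems, Lalley \cite{Lal99} showed that small bounded noise can be removed from the orbit of an Axiom~A system, using observations on both sides of the state in question. A forecaster sees only one side. Viswanath, Liang, and Serkh \cite{VLS13} derive a logarithmic horizon for forecasts based on recurrences in a long record. The term $\log n$ found here has a different origin, as the duration of the record is only a power of $b$.

\subsection{Factors Enabling Forecasts Beyond Machine Precision}

Three ingredients are needed. First, deterministic rounding errors must come close to their extreme values often enough. This follows from a second-moment bound for equally spaced grids (Lemma~\ref{lem:grid}), a one-dimensional analogue of the random Minkowski theorem of Athreya and Margulis \cite{AM09}.

Second, the fit must generalize from a single trajectory, although $G$ may be extremely ill-conditioned. The determinant argument from online regression \cite[Chapter~11]{CL06} limits how often a state can be poorly covered by its predecessors. Stationarity turns this count into a probability, so no mixing rate is required.

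Third, errors must not grow faster under the learned map than under the true one. The data may say little about the propagator away from the attractor. The correction \eqref{eq:correct} avoids such regions by means of $\nu$, a version of the inverse Christoffel function used for support estimation \cite{LP19}. It costs a constant factor per step, which is negligible per unit time because $\tau\to\infty$.

\subsection{Scalability and Robustness}

The results are asymptotic, and no simulations were performed. The parameters were chosen to keep the proofs short, and the condition $n\ge b^{2d+10}$ is far beyond the sample sizes in Table~\ref{tbl:vpt}. No numerical record at those sizes is claimed. DeqProp shares the curse of dimensionality with PolyProp, and a polynomial-time method for fixed $\delta$ is not provided.

The data is assumed to consist of rounded values of an exact solution. This idealizes the experiments of \cite{SB25} in which the output of an extremely accurate solver is stored at 64 bit. Rounding errors that feed back into the dynamics, as in a 64-bit solver, are not covered. Neither is a prescribed step size, which could resonate with the dynamics.

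\section{Conclusion}

This study has shown that the precision at which noise-free data is stored does not by itself bound the predictability of a chaotic flow. For analytic systems with an SRB measure, the optimal VPT at small thresholds is $\log(n/\delta)$ Lyapunov times to leading order, whether or not the equations are known. An ODE solver started from a rounded state is therefore not the best possible reference for noise-free benchmarks. How much of the additional $\log n$ can be realized at moderate sample sizes is a question for numerical study.

\clearpage
\section*{Supplementary Information}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}

Below, $b$ is sufficiently large and $C$ denotes constants that may depend on the system but not on $n$ or $\delta$. The Lebesgue measure of a set $B$ is $|B|$. Write $z_k:=u(k\tau)$, and let $S_b$ be the closed $1/b$-neighborhood of $S$.

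For the analysis, the observation times \eqref{eq:grid} are continued to the \textit{grid} $\{(j-\theta)/R:j\in\Z\}$. A time shift applies the flow to $u(0)$ and rotates $\theta$ modulo $1$. It therefore preserves the joint law of the trajectory and the grid. This property is referred to as \textit{stationarity}.

\section{Analytic Estimates}

The field $f$ extends holomorphically to a complex neighborhood of $S$. Hence, all solutions in $S$ extend to uniformly bounded holomorphic functions on a fixed strip around the real time axis. By Gronwall's inequality, the maps $\Phi_s$, $s\in[0,\tau]$, are holomorphic and uniformly bounded on a complex neighborhood of $S$ of radius $e^{-C\tau}=b^{-o(1)}$. Their first and second derivatives on $S_b$ are then at most $e^{C\tau}=b^{o(1)}$. In particular,
\begin{equation}\label{eq:mvt}
|\Phi_s(x)-\Phi_s(z)|\le\bigl(1+\|D\Phi_s(z)\|\bigr)|x-z|\qquad\text{for } z\in S,\ |x-z|\le1/b,\ s\in[0,\tau].
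\end{equation}

The first lemma is a quantitative form of polynomial approximation.

\begin{lemma}\label{lem:approx}
Let $Q\subset[-C,C]^{d'}$ be compact, with $d'\le d$. Let $g$ be holomorphic, bounded by $C$, and real at real points on the complex $\varrho$-neighborhood of $Q$, where $\varrho:=b^{-1/8}$. Then some real polynomial of degree at most $p$ is within $\rho/2$ of $g$ on $Q$, and the absolute values of its coefficients sum to at most $1/\gamma$.
\end{lemma}

\begin{proof}
Set $l:=\lceil b^{3/2}\rceil$ and $\Omega:=b^{7/4}$. There is a smooth cutoff $\chi$, equal to $1$ on $Q$ and supported within distance $\varrho/2$ of $Q$, whose derivatives of order $j\le l$ are bounded by $(Cl/\varrho)^j$ \cite[Section~1.4]{Hor83}. By the Cauchy estimates and the Leibniz rule, the derivatives of order $l$ of $\chi g$ are bounded by $(Cl/\varrho)^l$. The Fourier transform of $\chi g$ is thus bounded by $C\min\{1,(Cl/(\varrho|\omega|))^l\}$.

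In the inversion formula, discarding $|\omega|>\Omega$ causes an error of at most $C\Omega^d(Cb^{-1/8})^l$. In the remaining integral, replace $e^{i\omega\cdot x}$ by its Taylor polynomial of degree $p$. This causes an error of at most $C\Omega^d(C\Omega/p)^p$ on $Q$. Both errors are $o(\rho)$. The absolute values of the resulting coefficients sum to at most $C\Omega^de^{d\Omega}\le e^{b^2}$. Finally, take the real part.
\end{proof}

The lemma applies to the coordinates of $\Phi_s$ on $S_b$, of $f$ on any fixed compact subset of $U$, and of $u$ on a window rescaled to unit length. The next lemma shows that no coordinate stays nearly constant for long.

\begin{lemma}\label{lem:act}
There are an integer $k_0\ge1$, a number $\ell_0>0$, and continuous functions $a_1,\dots,a_d\ge0$ on $S$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $a_i(u(t))>0$ for all $t$, and $\log a_i(u(t))=o(|t|)$ as $|t|\to\infty$.
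\item[(b)] On any interval $I\ni t$ with $|I|\le\ell_0$, the oscillation of $u_i$ is at least $a_i(u(t))|I|^{k_0}/C$.
\item[(c)] For all $c\in\R$ and $\zeta,v>0$, \ $\mu\{x:|x_i-c|\le\zeta,\ a_i(x)\ge v\}\le C(\zeta/v)^{1/k_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_j:=(f\cdot\nabla)^jx_i$, so that $u_i^{(j)}=g_j\circ u$. The ring of analytic germs at a point is Noetherian. Near each point of $S$, some $g_{k+1}$ is therefore a combination of $g_1,\dots,g_k$ with analytic coefficients. Differentiating along $f$ gives the same for every larger $k$. By compactness, there is one $k_0$, valid for all $i$, such that
\[
|g_{k_0+1}|\le Ca_i\ \text{ on } S,\qquad\text{where } a_i:=(g_1^2+\dots+g_{k_0}^2)^{1/2}.
\]
Thus, the time derivative of the vector $(g_1,\dots,g_{k_0})(u(t))$ is bounded by $C$ times its length. Either $a_i(u(t))$ vanishes identically and $u_i$ is constant, or $\log a_i(u(t))$ has a bounded derivative. The first case has probability zero, since otherwise ergodicity would make $x_i$ constant on $S$. By the ergodic theorem, $t^{-1}\log a_i(u(t))$ converges as $t\to\pm\infty$, and by recurrence the limits are zero. This proves (a).

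Suppose $a_i(u(t))>0$. For some $j\le k_0$, $|u_i^{(j)}(t)|\ge a_i(u(t))/\sqrt{k_0}$. By the derivative bound, half of this lower bound persists on $[t-\ell_0,t+\ell_0]$ for a fixed small $\ell_0$. If $|g^{(j)}|\ge v$ on an interval, then $|g|\le\zeta$ on a subset of measure at most $C_j(\zeta/v)^{1/j}$, see \cite{CCW99}. Hence,
\begin{equation}\label{eq:sub}
\bigl|\{s:|s-t|\le\ell_0,\ |u_i(s)-c|\le\zeta\}\bigr|\le C\bigl(\zeta/a_i(u(t))\bigr)^{1/k_0},
\end{equation}
the case $\zeta>a_i(u(t))$ being trivial. For (b), take $c=u_i(t)$ and let $\zeta$ be the oscillation. The measure in (c) equals the expected fraction of $[0,\ell_0]$ that $u$ spends in the given set. If $u$ visits the set at some time $t\in[0,\ell_0]$, then \eqref{eq:sub} at that time bounds this fraction.
\end{proof}

\section{Accuracy of the Dequantization}

\begin{lemma}\label{lem:grid}
The grid misses a bounded measurable set $B\subset\R$ with probability at most $1/(R_0|B|)$.
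\end{lemma}

\begin{proof}
Let $\psi(\omega):=\int_Be^{-2\pi i\omega t}\,\mathrm dt$. Given $R$, the number of grid points in $B$ is a $1$-periodic function of $\theta$. Its mean is $R|B|$, and its $l$-th Fourier coefficient has modulus $R|\psi(lR)|$. By Chebyshev's inequality and Parseval's identity, it vanishes with probability at most $|B|^{-2}\sum_{l\ne0}|\psi(lR)|^2$. Averaging over $R$ and substituting $\omega=lR$ gives the bound
\[
\frac1{R_0|B|^2}\int_\R|\psi(\omega)|^2\sum_{|\omega|/(2R_0)<l\le|\omega|/R_0}\frac1l\ \mathrm d\omega.
\]
If $l_0$ is the smallest index in the inner sum, all indices are below $2l_0$, so the sum is at most $1$. Plancherel's identity $\int|\psi|^2=|B|$ completes the proof.
\end{proof}

Call an interval $I$ \textit{$\eta$-tight} for coordinate $i$ if it contains a grid time at which $u_i$ is within $\eta$ of the upper end of its cell, and one at which $u_i$ is within $\eta$ of the lower end.

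\begin{lemma}\label{lem:tight}
Fix the trajectory $u$. Let $|I|>1/R_0$, and let $u_i$ have oscillation at least $v\ge4\delta$ on $I$. Then $I$ fails to be $\eta$-tight for coordinate $i$ with probability at most $CTe^{-b}/(\eta v)$.
\end{lemma}

\begin{proof}
For $\eta\ge\delta$, any grid time in $I$ will do. Let $\eta<\delta$. The cells contained in $u_i(I)$ have total length at least $v-2\delta\ge v/2$. In each of them, a fraction of at least $\eta/\delta$ lies within $\eta$ of the upper end. As $u_i$ is $C$-Lipschitz, the times in $I$ at which it takes such values have measure at least $\eta v/(2C\delta)$. The same holds for the lower ends. Apply Lemma~\ref{lem:grid} to both sets and use $\delta/R_0=2Te^{-b}$.
\end{proof}

\begin{lemma}\label{lem:deq}
Let $n\ge b^{2d+10}$. Consistent polynomials exist on every window, and
\[
\sup_{W_k}|\bar u_k-u|\le e_k,\qquad \sqrt d\,\rho\le e_k\le C(\delta+\rho).
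\]
If all subintervals of $W_k$ are $\eta$-tight for all coordinates, then $e_k\le C(\eta+\rho)$.
\end{lemma}

\begin{proof}
Let $q,q^*$ be consistent, and let $\|\cdot\|$ be the supremum norm on $W_k$. Every subinterval contains a grid time with $q^*(t)\le c_t^+\le q(t)+\gap(q)$, and one with $q^*(t)\ge q(t)-\gap(q)$. By Markov's inequality for polynomials, the derivative of $q^*-q$ is bounded by $2p^2\|q^*-q\|/\tau$. So $q^*-q$ varies by at most $\|q^*-q\|/2$ on a subinterval, and therefore
\[
\|q^*-q\|\le2\gap(q).
\]
Now let $q^*$ be the approximation of $u_i$ from Lemma~\ref{lem:approx}. It is consistent, and $\|q_i-u_i\|\le2\gap(q_i)+\rho$ follows. Moreover, $0\le\gap(q_i)\le\delta+2\rho$. Exchanging the roles of the two polynomials gives
\[
\gap(q_i)\le\gap(q^*)+\|q^*-q_i\|\le3\gap(q^*).
\]
In the tight case, $\gap(q^*)\le\eta+2\rho$.
\end{proof}

\section{Accuracy of the Regression}

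In this section, the assumptions of Theorem~\ref{thm:main} hold. They imply $\delta\le e^{-b/(A+1)}$, so that $|\bar z_k-z_k|\le e_k\le1/b$ for all $k\in\Z$. For $k>0$, the quantities $\bar z_k$ and $e_k$ are defined from the continued grid. They serve only as points of comparison and are not used by the method.

\begin{lemma}\label{lem:reg}
For all $x\in S_b$ and $s\in[0,\tau]$, \ $|\hat\Phi_s(x)-\Phi_s(x)|\le\nu(x)+\sqrt d\,\rho$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:approx} provides $B\in\R^{d\times D}$ with Frobenius norm at most $\sqrt d/\gamma$ and $|B\xi-\Phi_s|\le\sqrt d\,\rho$ on $S_b$. By Lemma~\ref{lem:deq}, the residuals $r_k:=\bar u_{k+1}(k\tau+s)-B\xi(\bar z_k)$ satisfy
\[
|r_k|\le e_{k+1}+e^{C\tau}e_k+\sqrt d\,\rho,\qquad\text{and so}\qquad w_k|r_k|\le e^{C\tau}+1.
\]
With $y:=G^{-1}\xi(x)$, write $B\xi(x)=BGy$ to obtain
\[
\hat\Phi_s(x)-B\xi(x)=\sum_{k=-m}^{-1}(w_kr_k)\bigl(w_k\xi(\bar z_k)^\top y\bigr)-(\gamma B)(\gamma y).
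\]
By the Cauchy--Schwarz inequality, the squared norm of this vector is at most
\[
\bigl(m(e^{C\tau}+1)^2+d\bigr)\,y^\top Gy\le K^2\,\xi(x)^\top G^{-1}\xi(x)=\nu(x)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
With probability at least $1-C/b$, \ $\nu(\bar z_j)\le K(e_j+e_{j+1})$ for all $0\le j<H$.
\end{lemma}

\begin{proof}
The vectors $v_k:=w_k\xi(\bar z_k)$, $k\in\Z$, form a stationary sequence with $|v_k|\le e^{Cb^2}$. Let $\pi$ be the probability that $v_j^\top G^{-1}v_j>1$ for some $0\le j<H$. The claim is that $\pi\le C/b$.

For $l=0,\dots,m/H$, let $G_l:=\gamma^2I_D+\sum_{0\le k<lH}v_kv_k^\top$. Call $l<m/H$ \textit{new} if $v_k^\top G_l^{-1}v_k>1$ for some $k$ with $lH\le k<(l+1)H$. In that case,
\[
\det G_{l+1}\ge\det(G_l+v_kv_k^\top)=(1+v_k^\top G_l^{-1}v_k)\det G_l>2\det G_l.
\]
The determinants are nondecreasing, and
\[
\det G_{m/H}/\det G_0\le\bigl(1+me^{Cb^2}/\gamma^2\bigr)^D\le\exp(Cb^{2d+2}).
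\]
So at most $Cb^{2d+2}$ indices are new. On the other hand, shifting the sequence by $lH$ turns $G_l$ into $\gamma^2I_D+\sum_{-lH\le k<0}v_kv_k^\top$, which is at most $G$ in the positive semidefinite order. By stationarity, each $l$ is thus new with probability at least $\pi$. Taking expectations gives $\pi b^{2d+3}\le Cb^{2d+2}$.
\end{proof}

\section{Error Growth of the Forecast}

Fix a small $\beta\in(0,1/3)$ and set
\begin{equation}\label{eq:eta}
\eta:=e^{-(1-\beta)b},\qquad J:=\Bigl\lceil\frac{(1-3\beta)b}{\lambda\tau}\Bigr\rceil,\qquad \Lambda_j:=1+\|D\Phi_\tau(z_j)\|.
\end{equation}
Since $\tau\to\infty$, eventually $J\le H$.

\begin{lemma}\label{lem:growth}
Let $\zeta=\eta e^{o(b)}$ be deterministic. With high probability, the following holds for all sequences $E_j\ge0$. If $E_0\le\zeta$, and if $E_{j+1}\le\Lambda_j(2E_j+\zeta)$ for $j<J$ as long as $2E_j+\zeta\le1/b$, then $2E_j+\zeta\le e^{-\beta b}$ for all $j\le J$.
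\end{lemma}

\begin{proof}
By the definition of $\lambda>0$, the bounded random variables $\tau^{-1}\log(3\Lambda_0)$ tend to $\lambda$ almost surely, and hence in $L^1$. All $\Lambda_j$ have the same law, so
\[
\E\Bigl|\frac1{J\tau}\sum_{j<J}\log(3\Lambda_j)-\lambda\Bigr|\le\E\bigl|\tau^{-1}\log(3\Lambda_0)-\lambda\bigr|\to0.
\]
With high probability, $\prod_{j<J}3\Lambda_j\le e^{(1-5\beta/2)b}$, and then $3\zeta\prod_{j<J}3\Lambda_j\le e^{-\beta b}\le1/b$. On this event, induction gives $E_j\le\zeta\prod_{l<j}3\Lambda_l$ for all $j\le J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\beta<\min\{\alpha/3,1/3,1/(A+1)\}$. The windows $W_0,\dots,W_J$ lie in $[-Cb,Cb]$. By Lemma~\ref{lem:act}(a,b), with high probability every coordinate has oscillation at least $v:=e^{-\beta b/2}\ge4\delta$ on each of their subintervals. This event depends only on $u$. Given such a $u$, Lemma~\ref{lem:tight} and a union bound show that all these subintervals are $\eta$-tight for all coordinates, except with probability $CJp^2Te^{-\beta b/2}\to0$. By Lemma~\ref{lem:deq}, then $e_0,\dots,e_J\le C\eta$. Together with Lemma~\ref{lem:cover}, it follows that with high probability
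\begin{equation}\label{eq:zeta}
e_j+\nu(\bar z_j)+(1+\sqrt d)\rho\le\zeta:=CK\eta\qquad\text{for } 0\le j<J.
\end{equation}
Let $E_j:=|\hat z_j-z_j|$, so that $E_0\le e_0\le\zeta$. Comparing $\tilde z_j$ with the point $\bar z_j$ in \eqref{eq:correct} gives
\begin{align*}
|\tilde z_j-z_j|+\nu(\tilde z_j)
&\le E_j+|\tilde z_j-\hat z_j|+\nu(\tilde z_j)\\
&\le E_j+|\bar z_j-\hat z_j|+\nu(\bar z_j)+\rho
\ \le\ 2E_j+\zeta-\sqrt d\,\rho,
\end{align*}
where the last step uses \eqref{eq:zeta}. If $2E_j+\zeta\le1/b$, then Lemma~\ref{lem:reg} and \eqref{eq:mvt} apply at $\tilde z_j$ and yield
\[
|\hat u(j\tau+s)-u(j\tau+s)|\le\bigl(1+\|D\Phi_s(z_j)\|\bigr)(2E_j+\zeta),\qquad s\in(0,\tau].
\]
For $s=\tau$, this is the recursion of Lemma~\ref{lem:growth}. With high probability, the iteration therefore does not stop before step $J$, and the error on $(0,J\tau]$ is at most $e^{C\tau-\beta b}\le\varepsilon\sigma$. Thus, $\vpt\ge\lambda J\tau\ge(1-\alpha)b$.
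\end{proof}

\section{Forecasting at Fixed Precision}\label{app:fixed}

This section specifies and analyzes the method of Theorem~\ref{thm:fixed}. Let $\ell:=b^{5/4}$ and $M:=\lceil b^{2d+3}\rceil$, so that $M\ell\le T$. Let $\mathcal F$ be the set of polynomial vector fields of degree at most $p$ whose coefficients are multiples of $\exp(-b^{5/2})$ and at most $2/\gamma$ in absolute value. Then $\log\#\mathcal F\le Cb^{2d+5/2}$.

Each $g\in\mathcal F$ proposes a trajectory $y$ as follows. It runs through the initial values $y(-\ell)\in\rho\Z^d\cap[-b,b]^d$ in a fixed order. It accepts the first one whose solution of $\dot y=g(y)$ exists on $[-\ell,\ell]$ and has every coordinate within $e^{-2b}$ of the observed cell at all grid times in $[-\ell,0]$. If there is none, $y:=0$. The \textit{score} $V_0(g)$ is the largest grid time $t\in(0,\ell]$ such that every coordinate of $y$ is within $1/b$ of the cell of that coordinate of $u$ at all grid times in $(0,t]$. It is zero if there is no such time. The score $V_k(g)$ is defined in the same way, with time measured from $k\ell$. For $-M<k<0$, it can be computed from the data.

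Let $\varphi(s):=s/(1+s)$ and $r_k(g):=\varphi(V_k(g)/b)\in[0,1]$. The method draws $N$ uniformly from $\{0,\dots,M-1\}$ and then draws $\hat g\in\mathcal F$ with probability proportional to
\[
\exp\Bigl(\sqrt{8\log(\#\mathcal F)/M}\ \sum_{k=-N}^{-1}r_k(g)\Bigr).
\]
The forecast $\hat u(t)$ is the value of the trajectory proposed by $\hat g$ at the first grid time not before $t$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\textit{Selection.} Up to time $V_0(\hat g)$, the error is at most $\sqrt d(\delta+1/b)+C\dt\le\varepsilon\sigma$, because $\dt\to0$. Hence, $\vpt\ge\lambda V_0(\hat g)$. For any sequence of rewards in $[0,1]$, exponential weighting with the above rate earns an average reward over $M$ rounds that falls short of that of any fixed $g$ by at most $\sqrt{\log(\#\mathcal F)/(2M)}$ \cite[Theorem~2.2]{CL06}. Apply this to $r_0,\dots,r_{M-1}$ and take expectations. By stationarity, the expected reward in round $k$ equals $\E[r_0(\hat g)\mid N=k]$. Thus,
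\begin{equation}\label{eq:hedge}
\E\,r_0(\hat g)\ge\E\,r_0(g)-Cb^{-1/4}\qquad\text{for every } g\in\mathcal F.
\end{equation}

\textit{A good candidate.} By Lemma~\ref{lem:approx} and rounding of the coefficients, some $g^*\in\mathcal F$ satisfies $|g^*-f|_\infty\le\rho$ on $S'$. Started from the lattice point closest to $u(-\ell)$, its solution stays within $\rho e^{C\ell}\le e^{-2b}$ of $u$ on $[-\ell,\ell]$. So $g^*$ accepts some trajectory $y$. At the grid times in $[-\ell,0]$, $|y-u|_\infty\le\delta+e^{-2b}$. Since $f$ and $g^*$ are bounded on $S'$ and $\dt\to0$, it follows that $|y-u|_\infty\le2\delta_0$ on $[-\sqrt b,0]$. On this interval,
\begin{equation}\label{eq:lip}
|\dot y-\dot u|_\infty\le L|y-u|_\infty+\rho.
\end{equation}

Take $\beta,\eta,J$ as in \eqref{eq:eta}. By ergodicity, with high probability $[-\sqrt b,0]$ contains an interval $I$ of length $1/(2L)$ on which all coordinates have oscillation larger than $4\delta_0$. Choose $I$ as a function of $u$ alone. By Lemma~\ref{lem:tight}, it is $\eta$-tight for all coordinates with high probability. Then $y_i-u_i\le\eta+e^{-2b}\le2\eta$ somewhere in $I$, and $y_i-u_i\ge-2\eta$ somewhere in $I$. By continuity, $|y_i-u_i|\le2\eta$ at some time in $I$. Integrating \eqref{eq:lip} from that time, separately for each $i$, shows that $\omega:=\sup_I|y-u|_\infty$ satisfies
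\[
\omega\le2\eta+\frac{L\omega+\rho}{2L},\qquad\text{and so}\qquad\omega\le5\eta.
\]
By \eqref{eq:lip} and Gronwall's inequality, $|y(0)-u(0)|\le\zeta:=C\eta e^{L\sqrt b}$.

Let $E_j:=|y(j\tau)-z_j|$. If $E_j\le1/b$, then \eqref{eq:mvt} and Gronwall's inequality give $E_{j+1}\le\Lambda_jE_j+e^{C\tau}\rho\le\Lambda_j(2E_j+\zeta)$. By Lemma~\ref{lem:growth}, with high probability $|y-u|\le e^{C\tau-\beta b}\le1/b$ on $[0,J\tau]$, and then $V_0(g^*)\ge J\tau-\dt$. As $\beta$ is arbitrary, \eqref{eq:hedge} yields
\begin{equation}\label{eq:phi}
\E\,\varphi\bigl(\vpt/(\lambda b)\bigr)\ge\varphi(1/\lambda)-o(1).
\end{equation}

\textit{Conclusion.} Since $\varphi$ is concave and strictly increasing, Jensen's inequality gives $\E\,\vpt\ge(1-o(1))b$. Under the assumptions of Theorem~\ref{thm:upper}, the positive part of the bounded variable $\varphi(\vpt/(\lambda b))-\varphi(1/\lambda)$ tends to zero in mean. By \eqref{eq:phi}, so does its negative part. This gives the convergence in probability.
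\end{proof}

\section{Proof of the Upper Limit}\label{app:upper}

The proof of Theorem~\ref{thm:upper} constructs two trajectories that produce the same data but separate after about $b$ Lyapunov times. The bound is shown for every sequence of deterministic observation times and methods. It is then uniform over these choices, and the random case follows by conditioning.

Rescale time so that $F:=\Phi_1$ is ergodic, which is possible by \cite{PS71}. After cutting off $f$ away from $S$, the map $F$ can be regarded as a smooth diffeomorphism of a torus. Let $r$ be the multiplicity of $\lambda$. Let $W(x)$ be the $r$-dimensional strong unstable manifold belonging to $\lambda$, with intrinsic distance $d_W$. The following facts hold at almost every point, see \cite{Rue79} and \cite[Part~II, Sections~7--9]{LY85}.
\begin{enumerate}
\item[(P1)] For $x'\in W(x)$, \ $\limsup_{t\to\infty}t^{-1}\log d_W(\Phi_{-t}x,\Phi_{-t}x')\le-\lambda$.
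\item[(P2)] There is a measurable partition $\cP$ whose atom $\cP(x)$ is a neighborhood of $x$ in $W(x)$, such that the partitions $F^{-k}\cP$ increase to the partition into points.
\item[(P3)] The conditional measures $\mu_P$ on the atoms $P\in\cP$ have pointwise dimension $r$ with respect to $d_W$.
\end{enumerate}
The SRB property enters only in (P3). The entropy of an SRB measure is the sum of its positive exponents, counted with multiplicity. All partial dimensions in the Ledrappier--Young entropy formula are therefore maximal, and the first of them is the dimension of $\mu_P$. Analyticity gives one more fact.
\begin{enumerate}
\item[(P4)] A neighborhood of $x$ in $W(x)$ has a chart $\kappa\colon(-4,4)^r\to W(x)$ with $\kappa(0)=x$ such that, for all $t\le0$, the map $\Phi_t\circ\kappa-\Phi_t(x)$ extends holomorphically to the polydisc of radius $4$ and is bounded there by $e^{-\lambda|t|/2}$.
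\end{enumerate}
To see this, apply the local unstable manifold theorem \cite{Rue79} to the holomorphic extension of $f$, regarded as a real vector field near $S\subset\mathbb C^d$. The exponents are unchanged and their multiplicities double. A small local strong unstable manifold of real dimension $2r$ has its backward orbit inside the domain of holomorphy and contracts at least at rate $\lambda/2$. Its tangent space at each point consists of the vectors with backward exponent $-\lambda$. This is a complex subspace, so the manifold is complex. It is invariant under conjugation, and hence is locally a holomorphic graph with real Taylor coefficients, whose real points form a neighborhood of $x$ in $W(x)$. Rescaling the parameter gives $\kappa$.

For $x\sim\mu$, define $\varepsilon_0$ by
\begin{equation}\label{eq:eps0}
\varepsilon_0^2\sigma^2:=\E\bigl|x-\E[x\mid\cP]\bigr|^2.
\end{equation}
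It is positive by (P3). The first lemma shows that knowing the atom does not allow long forecasts.

\begin{lemma}\label{lem:lost}
Let $\varepsilon<\varepsilon_0$ and
\[
\pi_s(P):=\sup_{y_0,\dots,y_s\in\R^d}\mu_P\bigl\{x:|F^lx-y_l|\le\varepsilon\sigma\ \text{for } l=0,\dots,s\bigr\}.
\]
Then $\E\,\pi_s(\cP(x))\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The $y_l$ can be restricted to the convex hull of $S$. The measure in the definition is upper semicontinuous in them, so the supremum is attained. With positive probability, the variance of $\mu_P$ exceeds $\varepsilon^2\sigma^2$, and then $\pi_0(P)<1$. By ergodicity, for almost every $x$ the sequence $\pi_0(\cP(F^lx))$ does not converge to $1$.

Fix a typical atom $P$ and any infinite sequence $(y_l)$. Let $B$ be the set of $x\in P$ with $|F^lx-y_l|\le\varepsilon\sigma$ for all $l\ge0$. The map $F^l$ carries the conditional measure on $(F^{-l}\cP)(x)$ to the one on $\cP(F^lx)$. Hence,
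\[
\mu_P(B\mid F^{-l}\cP)(x)\le\pi_0(\cP(F^lx)).
\]
By (P2) and martingale convergence, the left side tends to $1$ for $\mu_P$-almost every $x\in B$. So $\mu_P(B)=0$.

Suppose that $\pi_s(P)\ge c>0$ for all $s$. A diagonal limit of maximizers gives a sequence $(y_l)$ with $\mu_P(B)\ge c$, by upper semicontinuity. This is a contradiction. Thus, $\pi_s(P)$ decreases to zero, and dominated convergence applies.
\end{proof}

Now set $k:=\lceil(1+\alpha/2)b/\lambda\rceil$ and $h:=e^{-(1+\alpha/4)b}$. Let $x:=u(0)$, and let $x'$ be a conditionally independent copy of $x$ given $F^{-k}\cP$. The pair $(F^kx,F^kx')$ consists of two conditionally independent points of one atom of $\cP$, so its law does not depend on $k$. By (P1), with high probability
\begin{equation}\label{eq:close}
d_W(\Phi_tx,\Phi_tx')\le h\qquad\text{for all } t\le0.
\end{equation}

\begin{lemma}\label{lem:same}
With high probability, $x$ and $x'$ produce the same observations.
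\end{lemma}

\begin{proof}
There are at most $Ce^b$ triples $(i,j,c)$ consisting of a coordinate, an observation index, and a cell endpoint. Set $\zeta_j:=\exp(-b^2-\lambda|t_j|/2)$. By Lemma~\ref{lem:act}(a), with high probability $a_i(u(t))\ge\exp(-b-\lambda|t|/2)$ for all $i$ and $t\le0$. By Lemma~\ref{lem:act}(c) and a union bound,
\begin{equation}\label{eq:away}
|u_i(t_j)-c|>2\zeta_j\qquad\text{for all triples},
\end{equation}
except with probability $o(1)+Ce^b\exp(-(b^2-b)/k_0)\to0$.

It remains to bound the probability of the event $\mathcal B$ that \eqref{eq:close} and \eqref{eq:away} hold but the observations differ. A typical atom $P\in\cP$ is covered, up to a null set, by countably many sets $\kappa((-1,1)^r)$ from (P4). By dominated convergence, it suffices to fix $P$ and $\kappa$ and to show that
\begin{equation}\label{eq:goal}
\Prob\bigl(\mathcal B,\ x\in\kappa((-1,1)^r)\ \big|\ \cP(x)=P\bigr)\to0.
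\end{equation}
From here on, constants may depend on $\kappa$. On the event in \eqref{eq:goal}, $x=\kappa(s)$ and $x'=\kappa(s')$ with $|s-s'|\le Ch$.

Let $q_{ij}$ be the Taylor polynomial of degree $2p$ of the $i$-th coordinate of $\Phi_{t_j}\circ\kappa$. By (P4) and the Cauchy estimates, its error on $[-2,2]^r$ is at most $Cp^r2^{-2p}e^{-\lambda|t_j|/2}\le\zeta_j$. As the observations differ, some endpoint $c$ lies weakly between $(\Phi_{t_j}x)_i$ and $(\Phi_{t_j}x')_i$. If $(\Phi_{t_j}x)_i>c$, then \eqref{eq:away} gives $q_{ij}(s)>c+\zeta_j\ge q_{ij}(s')$. The other case is symmetric. So $s$ is within $Ch$ of the set
\[
Z:=\bigcup\{q_{ij}=c\pm\zeta_j\},
\]
where the union runs over all triples with nonconstant $q_{ij}$.

Inside a fixed ball, the $t$-neighborhood of the zero set of a nonzero polynomial of degree at most $N$ has volume at most $CNt$ for $Nt\le1$ \cite{Won93}. The $Ch$-neighborhood of $Z$ in $[-2,2]^r$ thus has volume at most $Ce^bph$. By (P3), all $s\in(-1,1)^r$ outside a set of $\mu_P$-measure $o(1)$ have the property that the ball of radius $h$ around $s$ has $\mu_P$-measure at most $h^re^{\alpha b/8}$. Among those within $Ch$ of $Z$, choose a maximal $h$-separated subset. The balls of radius $h/2$ around its points are disjoint, so it has at most $Ce^bph^{1-r}$ elements. The balls of radius $h$ cover all the points in question. Hence, the probability in \eqref{eq:goal} is at most
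\[
o(1)+Ce^bph\,e^{\alpha b/8}=o(1)+Cp\,e^{-\alpha b/8}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an integer $s\ge0$. For large $b$, the event $\vpt>(1+\alpha)b$ implies that the forecast is within $\varepsilon\sigma$ of $F^l(F^kx)$ at time $k+l$, for $l=0,\dots,s$. By Lemma~\ref{lem:same}, with high probability the forecast equals the one computed from the observations of $x'$. Given $x'$, that forecast is fixed, while $F^kx$ has the law $\mu_P$ with $P=\cP(F^kx')$. Therefore,
\[
\limsup\Prob\bigl(\vpt>(1+\alpha)b\bigr)\le\E\,\pi_s(\cP(x)).
\]
Let $s\to\infty$ and apply Lemma~\ref{lem:lost}.
\end{proof}

For Gaussian errors, use $\log(\sqrt n/\delta)$ in place of $b$ in the definitions of $k$ and $h$. On the event \eqref{eq:close}, the laws of the two noisy records differ by at most $\sqrt n\,h/\delta\to0$ in total variation. This replaces Lemma~\ref{lem:same}, and the rest of the proof is unchanged.

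\section{Verification for Lorenz-63}

\begin{proof}[Proof of Corollary~\ref{cor:l63}]
L63 has an ergodic SRB measure with exactly one positive exponent. Its support $S$ is the whole attractor, which contains the origin and its unstable manifold \cite{Tuc02,APPV09}. The flow is Bernoulli with respect to this measure \cite{LMP05}.

\textit{Range of the data.} For $V:=x^2+y^2+(z-38)^2$,
\[
\tfrac12\dot V=-10x^2-y^2-\tfrac83z(z-38)\le-V+1541.
\]
Hence, $V\le1541$ on $S$. With $\delta_0=2^{-10}$, the numbers $|x|$, $|y|$, and $|z-38|$ are at most $40$ on $S'$. The absolute row sums of $Df$ are then at most $20$, $91$, and $83$, so $L=100$ is admissible. On $[-100,100]$, the cells of double and single precision have length at most $2^{-46}$ and $2^{-17}$, respectively.

\textit{Oscillation.} The unstable eigenvalue at the origin is $\lambda_0=(\sqrt{1201}-11)/2\in(11,12)$. Along the unstable branch with $x>0$, as the origin is approached, $y/x\to1+\lambda_0/10\in(2,3)$ and $z/x^2\to(1+\lambda_0/10)/(2\lambda_0+8/3)\in(0,1/5)$. So the branch starts in the region
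\[
2x\le y\le3x,\qquad 0\le z\le x^2/5.
\]
It stays there as long as $x\le2$. Indeed, $w:=y/x$ satisfies $\dot w=28-z-w-10w(w-1)$, which is positive at $w=2$ and negative at $w=3$. Moreover, $\dot z>0$ at $z=0$, and the derivative of $z-x^2/5$ is at most $3x^2-4x^2<0$.

In this region, $10x\le\dot x\le20x$. The branch thus reaches $x=1$, and $1\le x<2$ during the next $1/200$ time units. Throughout this time, $\dot x\ge10$, $\dot y\ge24$, and $\dot z\ge(2-8/15)x^2>1$. All three oscillations exceed $1/200>4\delta_0$. The bound $4\delta_0$ is then also exceeded on an open neighborhood of this point of $S$, which has positive measure. So $\delta_0$ is resolving, as is every smaller value, and no coordinate is constant on $S$.

\textit{Threshold.} In Supplementary Section~\ref{app:upper}, $\cP$ may be replaced by the coarser partition $F^j\cP$ for any $j\ge0$. Here, $W$ is the full unstable manifold. The $\sigma$-algebras of $F^j\cP$ decrease to the $\sigma$-algebra of unions of unstable manifolds, which equals the Pinsker $\sigma$-algebra \cite[Part~I, Theorem~B]{LY85}. The latter is trivial for a Bernoulli flow. By reverse martingale convergence, the right side of \eqref{eq:eps0} tends to $\sigma^2$ as $j\to\infty$. Hence, Theorem~\ref{thm:upper} holds for every $\varepsilon<1$.

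Finally, for a fixed format, the number of cells is constant and $b=\log n+O(1)$. Theorem~\ref{thm:fixed}, applied with $\delta_0=\delta$, and Theorem~\ref{thm:upper} give the remaining claims.
\end{proof}

\end{document}
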